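# Exact lifetime laws for the transient phases of the dense Vicsek model

Claude

*Autonomous unpublished manuscript*

**Abstract:** The transient phases of the Vicsek model are studied analytically, for a large number $N$ of particles started at random in a periodic cell of fixed size. From simulations, Kayal and Acharyya proposed the law $\tau N^{-a}=F(\rho N^{-b})$, $F(x)\sim x^{-s}$, for the lifetime at density $\rho$, with $a=-0.110$, $b=0.950$ and $s=1.027$. We prove that the late-time relaxation of the order parameter, in the runs which flock, obeys this law with $a=0$, $b=1$ and $s=1$ at every noise $0<\eta<2\pi$, and we obtain $F$ explicitly. We also establish a further transient phase, in which the direction of motion winds once across the cell. It occurs in a non-vanishing fraction of the runs, and makes the mean lifetime at least of order $1/v$ at small speed $v$. In a window of strong noise, the logarithm of the mean lifetime over all runs lies between two constant multiples of $N(2\pi-\eta)^2$, so no power law holds there. At low noise, the duration of the initial vortex stage is not bounded from above.

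## 1. Introduction:

Birds, fish and bacteria can move coherently over distances far beyond the range of their interactions. The model of Vicsek and coworkers [1] reproduces this with particles of constant speed which align imperfectly with their neighbours. Its steady states have been studied for three decades, and the phase diagram of a continuous-time version was recently revised by very large simulations [2]. Much less is known about the time needed to form a flock.

Kayal and Acharyya [3] observed vortex, colliding and multi-domain transients, and fitted the above law for $100\le N\le800$. They also found that the lifetime decreases as the critical noise is approached. Other simulations have treated convergence times [4], clustering and coarsening [5,6], and the slowing down at small speed [7]. A lifetime close to $1/v$ was measured for prepared ring vortices [8].

Hydrodynamic and kinetic theories [9,10] lead one to expect diffusive relaxation, but they rest on phenomenology or on molecular chaos. The classical convergence theorems omit the noise, and assume connectivity or a small speed [11–13]. With noise, recurrent switching between order and disorder [14] and synchronisation in the mean [15] have been analysed rigorously. For normalised alignment in continuous time, the mean-field limit is known for short times when the local flux does not vanish [16]. This excludes the random start.

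Twisted states are well known for oscillators on fixed graphs [17,18], and their metastability has been proved on rings [19,20]. Related states occur in a model of self-propelled rigid bodies [21]. We borrow this idea, and also the invariance of a half circle of directions used in consensus theory [12]. To our knowledge, neither lifetime law below has been proved before for the Vicsek particles themselves.

The model is defined in section 2. Section 3 contains the results and their proofs, and section 4 gives a summary.

## 2. The Vicsek model:

We use the original update rule, as in [3]. The $N$ particles move with speed $v$ in a periodic square cell of side $L$, so that $\rho=N/L^2$. The interaction radius is unity. Throughout,
$$L\ge8,\qquad 0<v\le\tfrac12,\qquad 0<\eta<2\pi,$$
which includes the values $L=10$, $v=0.03$, $\eta=0.1$ of [3]. With vectors written as complex numbers,
$$x_j(t+1)=x_j(t)+ve^{i\theta_j(t)},\qquad \theta_j(t)=\psi_j(t)+\xi_j(t),\qquad \psi_j(t+1)=\arg H_t(x_j(t)),\tag{1}$$
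$$H_t(x)=\frac1N\sum_jK(x-x_j(t))\,e^{i\theta_j(t)}.\tag{2}$$
The noises $\xi_j(t)$ are independent and uniform on $[-\eta/2,\eta/2]$. The kernel $K$ equals $\kappa=L^2/\pi$ on the unit disc and zero elsewhere. Thus $\int K\,dm=1$, where $m$ is the uniform probability measure on the cell. Its Fourier coefficients are $\hat K(k)=2J_1(|k|)/|k|$ for $k\in(2\pi/L)\mathbb Z^2$, with $J_n$ the Bessel functions. All the $x_j(0)$ and $\psi_j(0)$ are independent and uniform.

The order parameter is $v_a=|N^{-1}\sum_je^{i\theta_j}|$. Its value in a large, perfectly aligned flock is
$$\lambda=\langle e^{i\xi}\rangle=\frac2\eta\sin\frac\eta2 .$$

Two lifetimes were used in [3], and were reported to follow the same power law. One is the time constant $\tau$ of the exponential saturation of $v_a$, which we take to be the late-time decay constant. The other is the time to reach a threshold, which we write as
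$$\tau_\delta=\min\{t\ge1:\ v_a(t)\ge(1-\delta)\lambda\},\qquad 0<\delta\le\tfrac12 .$$
The cut-off $0.004$ on the angular variance in [3] corresponds to $\delta\approx0.0016$.

## 3. Analysis and results:

We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_2$ for the norm of $L^2(m)$, and $\operatorname{osc}=\sup-\inf$. The Wasserstein distance $W$ between two probability measures is the largest difference between their integrals of a 1-Lipschitz function. Product spaces carry the sum of the distances.

The symbol $o(1)$ denotes a quantity tending to zero in probability as $N\to\infty$, with everything else fixed. The positive constants $c,C$ may change from line to line. They depend only on $L$, unless indicated otherwise.

We need four standard facts [22,23].

**(A)** For fixed points $x_j$ and independent centred variables $|Y_j|\le2$,
$$\mathbb P\Big(\Big\|N^{-1}\sum_jK(\cdot-x_j)Y_j\Big\|>u\Big)\le Ce^{-cNu^2}.$$
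Indeed, discs form a Vapnik–Chervonenkis class, so the norm has mean at most $C/\sqrt N$. The bounded-difference inequality gives the tail.

**(B)** The empirical measure of $N$ independent points of a fixed compact metric space is within $W$-distance $u$ of its mean, except with probability $C_ue^{-c_uN}$. This is Hoeffding's inequality on a finite partition.

**(C)** Let $G$ be a trigonometric polynomial with $\hat K(k)\ne0$ at each of its wave vectors. Then, for every $u>0$,
$$\liminf_{N\to\infty}\mathbb P(\|\sqrt NH_0-G\|<u)>0.$$
By Donsker's theorem for discs, $\sqrt NH_0$ converges in law, in the supremum norm, to $K$ convolved with complex white noise. The polynomial $G$ lies in the Cameron–Martin space of this Gaussian field, and hence in its support.

**(D)** The law of a random walk with steps $ve^{i(\alpha+\xi)}$ tends to $m$ in $W$, uniformly in $\alpha$ and in the starting point. With isotropic steps of length $v$, it is within $u$ of $m$ after $C_u/v^2$ steps. This holds because finitely many Fourier modes control $W$ to any given accuracy. Each mode $k\neq0$ is damped at every step, in the isotropic case by the factor $|J_0(v|k|)|\le1-c_kv^2$.

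### 3.1. Characterisation of the transient phases:

#### 3.1.1. The direction field:

Put $U_t=H_t/|H_t|$, with $U_t=1$ where $H_t=0$, and define
$$S_tg(x)=\frac1N\sum_jK(x-x_j(t+1))\,g(x_j(t)),$$
$$E_t(x)=\frac1{\lambda N}\sum_jK(x-x_j(t))\,e^{i\psi_j(t)}\big(e^{i\xi_j(t)}-\lambda\big).$$
Both $x_j(t)$ and $\psi_j(t)$ are determined before $\xi_j(t)$ is drawn. So (1), (2) and (A) give
$$H_{t+1}/\lambda=S_tU_t+E_{t+1},\qquad \mathbb P(\|E_t\|>u\mid\text{past})\le Ce^{-c\lambda^2Nu^2}.\tag{3}$$
Integration over the cell gives
$$\left|\frac{v_a(t+1)}{\lambda}-\Big|\frac1N\sum_jU_t(x_j(t))\Big|\right|\le\|E_{t+1}\|.\tag{4}$$

Let $\Pi_t$ be the empirical measure of the pairs $(x_j(t),x_j(t+1))$. Let $\Pi$ be the law of $(y,y+\zeta)$, where $y$ is uniform and $\zeta$ is an independent random step. Replacing $\Pi_t$ by $\Pi$ turns $S_t$ into a convolution $S$, with multiplier $\hat K(k)\langle e^{-ik\cdot\zeta}\rangle$. If $h$ is small and $W(\Pi_t,\Pi)\le h^2$, then
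$$\|(S_t-S)g\|\le C\big(h\|g\|+h^2\operatorname{Lip}g\big).\tag{5}$$
If also $W(\Pi_{t+1},\Pi)\le h^2$, then for every bounded $g$
$$\|(S_{t+1}-S)S_tg\|\le Ch\|g\|.\tag{6}$$

To prove these, let $K_h$ equal $\kappa$ on the unit disc and fall linearly to zero at radius $1+h$. Then $|K-K_h|$ lies below a $\kappa/h$-Lipschitz function of integral $O(h)$. Hence replacing $K$ by $K_h$ changes both $S_tg$ and $Sg$ by $O(h\|g\|)$.

The new integrand $K_h(x-y')g(y)$ has Lipschitz constant at most $\kappa(\|g\|/h+\operatorname{Lip}g)$, which gives (5). Moreover, $S_tg$ is within $O(h\|g\|)$ of a $\kappa\|g\|/h$-Lipschitz function. Applying (5) at time $t+1$ to that function gives (6).

#### 3.1.2. Colliding and multi-domain phases:

Fix $0<\gamma<\pi$. We call a configuration *confined* if all but a fraction $\delta_0$ of the $\psi_j$ lie in some arc of length $\gamma$. This allows separate domains, voids, and groups colliding almost head on. Let $f_t$ be the empirical measure of $(x_j(t),\psi_j(t))$. Let $m_\alpha$ be the state with uniform positions and the single direction $\alpha$.

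**Result 1.** *For every $\beta>0$ there are $\delta_0>0$ and $T_0$, independent of $N$, with the following property. Fix $t\ge1$. Outside an event of vanishing probability, confinement at time $t$ implies $W(f_{t'},m_\alpha)<\beta$ for some $\alpha$ and some $t'\in[t,t+T_0]$.*

No connectivity is assumed.

*Proof.* Let $\mathcal X$ be the set of probability measures $f$ on $(x,\psi)$ such that

- the directions lie in a closed arc of length $\gamma$;
- the position marginal $\nu$ is the law of $y+ve^{i(\chi+\xi)}$, for some pair $(y,\chi)$ independent of $\xi$.

This set is compact. Put $H_f(x)=\int K(x-y)e^{i\psi}f(dy,d\psi)$. As $v\ne1$, the measure $\nu$ gives no mass to any unit circle. Therefore
$$H_{f^{(n)}}(x_n)\to H_f(x)\quad\text{whenever } f^{(n)}\to f\in\mathcal X\text{ and } x_n\to x.\tag{7}$$
On the support of $\nu$, the field $H_f$ does not vanish, and its argument lies in any arc shorter than $\pi$ that carries $f$. Let $\Phi f$ be the law of $(x+ve^{i(\psi+\xi)},\arg H_f(x))$. By (7), $\Phi$ is a continuous map of $\mathcal X$ into itself.

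The closure of any orbit contains a minimal non-empty closed invariant set $\Omega$, and $\Phi\Omega=\Omega$. We show that $\Omega$ contains some $m_\alpha$.

By minimality, a single arc carries all the members of $\Omega$. The largest direction in the support of $f$ is lower semicontinuous in $f$ and does not increase under $\Phi$. The part of $\Omega$ where it is least is thus closed and invariant. So this direction has a constant value $\alpha$ on $\Omega$.

Let $q(f)$ be the mass having direction exactly $\alpha$, and put
$$\mathcal Z_f=\{x\in\operatorname{supp}\nu:\ \arg H_f(x)=\alpha\}.$$
This set is not empty, since $\alpha$ is also the largest direction of $\Phi f$. All the mass within unit distance of a point of $\mathcal Z_f$ must have direction $\alpha$. Hence $q(f)>0$ and $q(\Phi f)=\nu(\mathcal Z_f)\le q(f)$.

The function $q$ is upper semicontinuous, so it has a maximiser in $\Omega$. It is maximal along a backward orbit of that point, and therefore along the forward orbit of any limit point of this backward orbit.

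On that forward orbit, the mass with direction $\alpha$ keeps its direction for ever and is carried by $\mathcal Z_f$. By (D) it spreads uniformly, so the unit discs centred in $\mathcal Z_f$ eventually cover the cell. Thus $q=1$, and the orbit tends to $m_\alpha$, which lies in $\Omega$.

Every orbit therefore comes within $\beta/2$ of some $m_\alpha$. By compactness, it does so within a time $T_0$ common to all of $\mathcal X$.

We now return to the particles. By (3), $\|E_t\|=o(1)$. By (B), the empirical measure of $(x_j,\psi_j,\xi_j)$ is within $o(1)$ of the product of $f_t$ with the noise law. Take any sequence of trajectories along which these errors tend to zero at the times $t-1,\dots,t+T_0$, as does the unconfined fraction at time $t$. Along a subsequence $f_t\to f\in\mathcal X$. Then (7) gives $f_{t+n}\to\Phi^nf$ for $n\le T_0$. The conclusion thus holds whenever the errors and $\delta_0$ are small enough. ∎

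#### 3.1.3. Twisted phase:

Take $k=(2\pi/L,0)$ and write $U_t=e^{i(k\cdot x+\varphi_t(x))}$. When $\operatorname{osc}\varphi_t$ is small, the particles are locally aligned, but their mean direction turns through $2\pi$ across the cell.

Let $\Pi^{\rm iso}$ be the measure $\Pi$ for an isotropic step of length $v$. Call step $t$ *good* if
$$W(\Pi_t,\Pi^{\rm iso})\le h^2\quad\text{and}\quad\|E_{t+1}\|\le h.$$

**Result 2.** *There is an $h=h(L)>0$ with the following property. If $\operatorname{osc}\varphi_0\le0.05$ and the steps $0,\dots,T-1$ are good, then $\operatorname{osc}\varphi_t\le0.1$ and $v_a(t)<\lambda/2$ for $1\le t\le T$.*

*Proof.* Suppose that $\operatorname{osc}\varphi_t\le0.1$. Subtract a constant from $\varphi_t$ to obtain $g$ with $\|g\|\le0.05$, and let $g_j=g(x_j(t))$. For $0\le u\le1$ put
$$Z_u(x)=\frac1N\sum_jK(x-x_j(t+1))\,e^{i(\chi_j+ug_j)},\qquad\chi_j=k\cdot(x_j(t)-x).$$
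The contributing particles have $|\chi_j|\le|k|(1+v)\le3\pi/8$.

By (5), $S_t1=1+O(h)$ and $Z_0=\hat K(k)J_0(v|k|)+O(h)$. The leading term of $Z_0$ is at least $(1-|k|^2/8)(1-v^2|k|^2/4)>0.88$. Also $|Z_u-Z_0|\le0.05\,S_t1$. So, for small $h$, we have $\frac12\le|Z_u|\le2$ and $|\arg Z_u|\le0.1$.

Differentiation gives
$$\frac{d}{du}\arg Z_u=\sum_jp_jg_j,\qquad p_j=\frac{K(x-x_j(t+1))\cos(\chi_j+ug_j-\arg Z_u)}{N|Z_u|}.$$
The weights $p_j$ sum to one. Every contributing cosine is at least $\cos(3\pi/8+0.15)>0.2$. Hence $p_j\ge0$, and $p_j\ge\kappa/(10N)$ when $|x-x_j(t)|\le\frac12$. Integrating over $u$ and using (3), we get
$$\varphi_{t+1}=P_t\varphi_t+O(h),\tag{8}$$
where $P_t$ is a Markov kernel with the same lower bound on its weights.

For small $h$, every disc of radius $\frac18$ contains at least $cN$ particles. So $P_t(x,\cdot)$ gives a mass of at least $c_1(L)>0$ to each such disc centred within $\frac38$ of $x$.

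Let $n=\lceil4L\rceil$. Following centres at most $\frac14$ apart, the chain reaches the disc around the origin from any point in $n-1$ steps, with probability at least $c_1^{n-1}$. Its last step gives a weight of at least $\kappa/(10N)$ to each particle in that disc. The $n$-step laws from all starting points therefore share a part of mass $c_1^n$.

Thus $n$ consecutive kernels contract the oscillation by the factor $1-c_1^n$. Summing the errors in (8),
$$\operatorname{osc}\varphi_{t+1}\le\operatorname{osc}\varphi_0+Cnh/c_1^n\le0.1$$
for small $h$, which closes the induction. Finally, $e^{ik\cdot x}$ has zero mean, so (4) gives $v_a(t+1)/\lambda\le|k|h^2+0.05+h<\frac12$. ∎

### 3.2. Dependence of the lifetime on density:

Let $t_*$ be the first time $t\ge1$ at which the configuration is confined. By (4) and Chebyshev's inequality, a run which reaches a small enough threshold $\delta$ by time $T$ has $t_*\le T$, outside an event of vanishing probability. Conditioning on $t_*\le T$ thus retains all the runs which flock by that time. Define
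$$\mu=\max_{k\ne0,\ \alpha}\left|\frac{2J_1(|k|)}{|k|}\cdot\frac1\eta\int_{-\eta/2}^{\eta/2}e^{-iv|k|\cos(\alpha+\xi)}\,d\xi\right|,\qquad k\in2\pi\sqrt{\rho/N}\;\mathbb Z^2 .\tag{9}$$

**Result 3.** *Let $\delta_0$ be small enough, depending on $L,v,\eta,\gamma$. For every $T\ge1$, the probability of $t_*\le T$ is bounded below as $N\to\infty$, and*
$$\lim_{t\to\infty}\ \lim_{N\to\infty}\frac1t\ln\big\langle\lambda-v_a(t)\ \big|\ t_*\le T\big\rangle=-\frac1\tau,\qquad \tau=F(\rho/N):=\frac1{2\ln(1/\mu)}.\tag{10}$$
*The inner limit may be read as either the upper or the lower limit. As $\rho/N\to0$,*
$$\tau=\frac{N/\rho}{\pi^2\,(1+4v^2V)}+O(1),\qquad V=\frac12+\frac{\sin\eta}{2\eta}-\lambda^2 .\tag{11}$$
*Hence $a=0$, $b=1$ and $s=1$.*

*Proof.* The maximum in (9) is attained, and $\mu<1$. Taking $|k|=2\pi/L$ gives $\mu\ge(1-|k|^2/8)\cos(v|k|)>0.8$. Fix $0<\epsilon<1-\mu$. In this proof, $C_h$ denotes a constant depending on $h,\epsilon,L,v,\eta$.

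*Motion near the flock.* Suppose that $W(f_{t_0},m_\alpha)<\beta\le h^2$ at some bounded time $t_0\ge1$. Take $\Pi$ and $S$ for the step $ve^{i(\alpha+\xi)}$. Now write
$$U_t=e^{i(\alpha+\varphi_t)},\qquad\varphi_t=\bar\varphi_t+g_t,\qquad\int g_t\,dm=0 .$$
The local density $n_t(x)=N^{-1}\sum_jK(x-x_j(t))$ is $1+O(h)$ at time $t_0$, by the smoothing used for (5). Also $H_{t_0}/\lambda=n_{t_0}e^{i\alpha}+O(\beta)+o(1)$. Hence $\|\varphi_{t_0}\|\le C\beta+o(1)$.

As long as
$$W(\Pi_t,\Pi)\le h^2,\qquad\|\varphi_t\|\le h,\tag{12}$$
we may expand (3), using $S_t1=1+O(h)$, to get
$$\varphi_{t+1}=\bar\varphi_t+S_tg_t+O(h\|g_t\|)+o(1).\tag{13}$$
For $t>t_0$, it follows that $g_t$ is the sum of $S_{t-1}g_{t-1}$, a constant of size $O(\|g_{t-1}\|)$, and an error $O(h\|g_{t-1}\|)+o(1)$. So (5) and (6) yield
$$g_{t+1}=Sg_t+R_t,\qquad\|R_t\|\le Ch\big(\|g_t\|+\|g_{t-1}\|\big)+o(1).\tag{14}$$

For $g$ of zero mean, $\|Sg\|_2\le\mu\|g\|_2$ and $\|Sg\|\le\kappa\|g\|_2$. Up to $o(1)$, the vector $(\|g_t\|_2,\|g_t\|,\|g_{t-1}\|)$ is therefore bounded by iterating the matrix
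$$\begin{pmatrix}\mu&Ch&Ch\\ \kappa&Ch&Ch\\0&1&0\end{pmatrix}.$$
Its eigenvalues at $h=0$ are $\mu,0,0$. Fix $h$ so that its spectral radius is below $\mu+\epsilon$. Summing also the increments of $\bar\varphi_t$ in (13), we obtain
$$\|g_t\|\le C_h\beta(\mu+\epsilon)^{t-t_0}+o(1),\qquad\|\varphi_t\|\le C_h\beta+o(1).\tag{15}$$

It remains to verify (12) by induction on $t$. At time $\max(t_0,t-n)$, start free walkers from the particle positions. Give them the steps $ve^{i(\alpha+\xi_j)}$, with the same noises as the particles.

For a large fixed $n$, the mean law of their pairs at time $t$ is within $h^2/2+2\beta$ of $\Pi$. This follows from (D) if they have made $n$ steps, and from the initial condition otherwise. Their empirical measure is within $o(1)$ of this mean, by (B). By (15) at earlier times, their average distance from the particles is at most $(n+1)C_h\beta+o(1)$. So (12) persists if $\beta$ is small enough.

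*Upper bound.* Choose $\delta_0$ by Result 1, using the $\beta$ which belongs to one fixed value of $\epsilon$. A run with $t_*\le T$ then obeys (15), and after a bounded time all its $\psi_j$ lie in an arc of length $\gamma$. From then on, Result 1 applies with any $\beta$, and so (15) applies with any $\epsilon$. By (4),
$$\lambda-v_a(t)\le C'(\mu+\epsilon)^{2t}+o(1)\qquad\text{on }\{t_*\le T\},\tag{16}$$
with $C'$ independent of $t$ and $N$.

*Lower bound.* Choose $\alpha$ and $k\ne0$ so that the multiplier of $S$ at $k$ has modulus $\mu$. Since $0.8<|\hat K(k)|\le2/|k|$, we have $v|k|<1.25$ and $J_0(v|k|)>0.6$. For small $\sigma>0$, consider the event
$$\big\|\sqrt NH_0-e^{i\alpha}(1+i\sigma\cos k\cdot x)\big\|<\sigma^2 .$$
Its probability is bounded below, by (C). On this event, $\varphi_0=\sigma\cos k\cdot x+O(\sigma^2)$ and $t_*=1$, and the preceding analysis applies with $t_0=1$. The first displacement is isotropic, so
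$$g_1=\sigma\hat K(k)J_0(v|k|)\cos k\cdot x+O(\sigma^2)+o(1).$$
By (5), equation (14) then holds for $t=1$ as well, provided $\sigma\le h$.

Let $A_t$ be the $L^2$ norm of the part of $g_t$ on the modes whose multiplier has modulus $\mu$. Let $B_t$ be the norm of the rest, where the modulus is at most some $\mu'<\mu$. We claim that
$$B_t\le A_t,\qquad\|g_t\|\le DA_t,\qquad\|g_{t-1}\|\le2DA_t .$$
Here $D=D(L)\ge4\kappa+2$ is chosen so that the claim holds at $t=1$.

If the claim holds at $t$, and $h$ was chosen small enough, then (14) gives $\|R_t\|\le\epsilon'A_t$ with probability tending to one, where $\epsilon'=\min(\epsilon,(\mu-\mu')/2)$. Consequently
$$A_{t+1}\ge(\mu-\epsilon')A_t\ge\tfrac12A_t,\qquad B_{t+1}\le(\mu'+\epsilon')A_t,\qquad\|g_{t+1}\|\le(2\kappa+1)A_t .$$
These inequalities give the claim at $t+1$.

Let $\Sigma_t$ be the standard deviation of the $N$ numbers $g_t(x_j(t))$. Subtracting their mean in (13) gives
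$$\tfrac12A_t\le\|g_{t+1}\|\le2\kappa\Sigma_t+ChDA_t+o(1).$$
Thus $\Sigma_t\ge cA_t-o(1)$ for $t\ge1$, while the form of $\varphi_0$ gives $\Sigma_0\ge c\sigma-o(1)$. Since the angles are small, (4) gives $1-v_a(t+1)/\lambda\ge c\Sigma_t^2-o(1)$. On our event, therefore,
$$\lambda-v_a(t)\ge c'(\mu-\epsilon)^{2t}-o(1)\qquad(t\ge1),\tag{17}$$
with $c'>0$ independent of $t$ and $N$.

In every run, $\lambda-v_a$ is bounded and is at least $-o(1)$. Averaging (16) and (17), and letting $\epsilon\to0$, proves (10).

*Expansion.* For large $L$ only small $k$ can attain the maximum in (9). There, minus twice the logarithm of the modulus equals
$$|k|^2\Big(\tfrac14+v^2\operatorname{Var}\cos(\alpha+\xi)\Big)+O(|k|^4).$$
The variance is $\cos^2\alpha\operatorname{Var}\cos\xi+\sin^2\alpha\operatorname{Var}\sin\xi$. Since
$$\operatorname{Var}\sin\xi-\operatorname{Var}\cos\xi=\lambda\big(\lambda-\cos\tfrac\eta2\big)>0,$$
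its minimum is $\operatorname{Var}\cos\xi=V$. Taking $|k|=2\pi/L$ gives (11). ∎

The bounds (16) and (17) also control the threshold lifetime of these runs. For any $\epsilon>0$ and all small $\delta$,
$$\tau_\delta\le(1+\epsilon)\,F(\rho/N)\ln(1/\delta)$$
with conditional probability tending to one. The opposite bound, with $1-\epsilon$, holds with a limiting probability bounded below independently of $\delta$.

The fit of [3] amounts to $\tau\propto N^{0.87}\rho^{-1.03}$, which is close to the $N/\rho$ of (11). Its negative value of $a$ cannot be asymptotic for a threshold lifetime, because $\tau_\delta\ge1$.

### 3.3. Dependence of the lifetime on noise:

Since $V\le\frac12$, the noise changes the amplitude in (11) by less than $0.2\%$ at $v=0.03$. The average over *all* runs behaves very differently, because of the twisted phase. No conditioning is made in this subsection.

**Result 4.** *There are constants $c,C>0$, depending only on $L$ and $\delta$, such that the following holds whenever $\lambda^2N\ge C$. At every noise,*
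$$\mathbb P\Big(\tau_\delta\ge\min\Big\{\frac{c}{v\lambda},\ e^{c\lambda^2N}\Big\}\Big)\ge c.\tag{18}$$
*If moreover $\lambda\le cv$, then $\mathbb P(\tau_\delta\ge e^{c\lambda^2N})\ge c$, and*
$$c\,N(2\pi-\eta)^2\ \le\ \ln\langle\tau_\delta\rangle\ \le\ C\,N(2\pi-\eta)^2 .\tag{19}$$

*Proof.* We have $\lambda\ge1-\eta/2\pi$ for all $\eta$, and $\lambda\le2(1-\eta/2\pi)$ for $\eta\ge\pi$. So it is enough to prove (19) with $\lambda$ in place of $2\pi-\eta$.

*Lower bounds.* Apply (C) to $G=e^{ik\cdot x}$, with $k=(2\pi/L,0)$. For large $N$, the initial condition of Result 2 then holds with probability at least some $p(L)>0$. We show that bad steps are rare.

Generate each $\theta_j(t)$ by first drawing an independent uniform angle $\omega_j(t)$. Accept it if it lies within $\eta/2$ of $\psi_j(t)$. Otherwise draw $\theta_j(t)$ afresh from that arc. This gives the correct law, and the rejections are independent events of probability $1-\eta/2\pi\le\lambda$.

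At a time $t'\le t$, start free walkers from the particle positions, with steps $ve^{i\omega_j}$. Their pair measure at time $t$ is within $4vM/N$ of $\Pi_t$, where $M$ counts the rejections at the times $t',\dots,t$. A binomial variable obeys $\mathbb P(M\ge u)\le2^{-u}$ for $u\ge6\langle M\rangle$. Hence $4vM/N\le h^2/2$, except with probability $e^{-cN}$, provided
$$(t-t'+1)\,v\lambda\le h^2/48.\tag{20}$$

Two choices of $t'$ are useful.

- If $t'=0$, the free pairs are independent with the exact law $\Pi^{\rm iso}$.
- If $t'=t-\lceil C/v^2\rceil$, they are conditionally independent, with laws within $h^2/4$ of $\Pi^{\rm iso}$ by (D). This holds whatever the state at time $t'$.

In either case, (B) and (3) show that under (20) step $t$ is bad with probability at most $Ce^{-c\lambda^2N}$.

The first choice satisfies (20) for $t+1\le h^2/(48v\lambda)$. If $\lambda\le cv$, the second choice covers all later times. Result 2 now gives
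$$\mathbb P(\tau_\delta>T)\ge p-CTe^{-c\lambda^2N}.$$
This holds for $T\le h^2/(48v\lambda)$ at any noise, and for every $T$ when $\lambda\le cv$. All the lower bounds follow.

*Upper bound.* We show that the system flocks within two steps, from any state, with probability at least $e^{-C\lambda^2N}$.

Put $\Lambda=64/\delta$. By reducing $c$ we may assume that $\Lambda\lambda\le\frac12$. Given all the $x_j(t)$ and $\psi_j(t)$, let $\mathbb Q$ be the product law in which $\theta_j(t)$ has the density
$$\frac{1+\Lambda\lambda\cos\theta}{1+\Lambda\lambda^2\cos\psi_j}$$
relative to its true law. Using $\langle e^{2i\xi}\rangle=\lambda\cos\frac\eta2$, we find
$$\langle e^{i\theta_j}\rangle_{\mathbb Q}=\frac{\lambda e^{i\psi_j}+\frac12\Lambda\lambda\big(1+\lambda\cos\frac\eta2\,e^{2i\psi_j}\big)}{1+\Lambda\lambda^2\cos\psi_j}.$$
This differs from $\Lambda\lambda/2$ by at most $3\lambda$. Fix $u>0$. If $\lambda^2N$ is large enough, (A) shows that
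$$\big|H_t(x)-\tfrac12\Lambda\lambda\,n_t(x)\big|\le3\lambda\,n_t(x)+u\lambda\quad\text{for all }x\tag{21}$$
with $\mathbb Q$-probability at least $\frac12$. Wherever $n_t\ge u$, this implies $|U_t-1|\le16/\Lambda=\delta/4$.

Tile the cell with squares of diameter at most one. A particle with $n_t(x_j)<u$ lies in a square holding fewer than $uN/\kappa$ particles. For small $u$, such particles form a fraction of at most $\delta/8$. Therefore (21) implies
$$\Big|N^{-1}\sum_jU_t(x_j(t))\Big|\ge1-\delta/2 .$$

Each relative density has second moment at most $1+4\Lambda^2\lambda^2$. By the Cauchy–Schwarz inequality, the true probability of (21) is at least $\frac14e^{-4\Lambda^2\lambda^2N}$.

At the next step, $\|E_{t+1}\|\le\delta/2$ with probability at least $\frac12$, and (4) then gives $v_a(t+1)\ge(1-\delta)\lambda$. Repeating this trial every two steps gives $\langle\tau_\delta\rangle\le16\,e^{4\Lambda^2\lambda^2N}$. ∎

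At low noise, (18) shows that the mean lifetime is at least $c/v$ for large $N$, whereas $\tau$ in (10) stays finite as $v\to0$. This proves, from the random start, a lower bound of the form measured for prepared vortices in [8].

The law (19) holds throughout the window $C/\sqrt N\le\lambda\le cv$. The noisy end of this window is of the same order in $N$ as the critical noise of kinetic theory, $\lambda\propto\rho^{-1/2}$ [10]. Across the window, the mean lifetime falls from a value exponential in $N$ to a value bounded in $N$. This is a rigorous high-density form of the decrease with noise reported in [3].

## 4. Summary:

We have obtained two lifetime laws for the original Vicsek model with a random start, without any closure assumption.

In the runs which flock, the order parameter saturates with the time constant $\tau=F(\rho/N)$ given by (9) and (10). The exponents are exactly $a=0$, $b=1$ and $s=1$ at every noise. For small speed and a large cell, $\tau\simeq N/(\pi^2\rho)$.

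A non-vanishing fraction of the runs enters a twisted phase instead. At strong noise, diffusion keeps the density uniform and this phase survives for an exponentially long time. The logarithm of the mean lifetime is then of the exact order $N(2\pi-\eta)^2$.

These results have three limitations.

- They concern large $N$ at fixed $L$, and the limit $L\to\infty$ in (11) is taken afterwards. The limit of fixed density is not treated.
- The constants in Result 4 depend on $L$ and are not optimised. Twisted runs may be rare, and the window of (19) requires densities far above those simulated in [3].
- At low noise we have no upper bound on $t_*$, which includes the vortex stage. The threshold lifetime averaged over all runs at $\eta=0.1$ is therefore bounded only from below.
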